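\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand\RR{\mathbb R}
\newcommand\1{\mathbf 1}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\cone{cone}
\DeclareMathOperator\lin{lin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Interleavings and subdivisions of free sums]
{Interleavings and the subdivisions\\ of arbitrary free sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B11 (52B20, 05A15)}
\keywords{polyhedral subdivisions, free sums, subfree sums, regular
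triangulations, del Pezzo polytopes}

\begin{document}

\begin{abstract}
All polyhedral subdivisions of a free sum of point configurations are classified, for any number of summands and any position of the origin. They correspond bijectively to subdivisions of the summands together with an \emph{interleaving} of their maximal cells. The bijection determines the refinement order and the secondary cones. It shows that the regularity conjecture of Assarf, Joswig and Pfeifle holds for two summands of dimension one and fails for every other pair of dimensions. As an application, the triangulations of the smooth Fano polytope $\mathrm{DP}(2)\oplus\mathrm{DP}(4)$ are counted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The poset of all subdivisions of a point configuration is seldom known explicitly; see the book by De Loera, Rambau and Santos~\cite{DRS}. One may hope at least to follow it through the standard constructions. For joins this is easy \cite[Theorem~4.2.7]{DRS}, while for products it is hard already when the factors are simplices. Here we carry it out for free sums.

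Let $P_i\subset\RR^{d_i}$, for $1\le i\le k$, be finite affinely spanning sets with $d_i\ge1$. Regard the spaces $\RR^{d_i}$ as complementary coordinate subspaces. The \emph{free sum} is
\[
  P_1\oplus\dots\oplus P_k\ :=\ P_1\cup\dots\cup P_k\ \subset\ \RR^{d_1+\dots+d_k}\enspace.
\]
We allow the origin to lie inside $\conv P_i$, on its boundary, or outside. In particular, McMullen's subfree sums \cite{McM} are included.

The closest earlier work is due to Assarf, Joswig and Pfeifle \cite{AJP}. They treat two summands, each having the origin as an interior point. They prove that the triangulations of the sum are the complexes built from triangulations of the summands and a compatible pair of \emph{webs of stars} \cite[Theorems~4.9 and~5.7]{AJP}. The same triangulation may arise more than once. In \cite[Section~7]{AJP} they leave open the extension to an origin on the boundary, to an origin outside the summands, and to subdivisions which are not simplicial.

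Our main result (Theorems~\ref{thm:forward} and~\ref{thm:main}) gives all three extensions, for any number of summands, as a bijection. Besides one subdivision of each summand, the only datum is a comparison ($<$, $\sim$ or $>$) of any two maximal cells from different summands. After a normalization at the origin, the only constraint is that these comparisons form no cyclic triangle with each other or with visibility from the origin. The refinement order can be read off from the same data.

It is conjectured in \cite[Conjecture~7.1]{AJP} that a triangulation of the sum is regular exactly if the triangulations of the summands are regular and the images of the webs are chains. We determine the secondary cone of every subdivision (Theorem~\ref{thm:regular}). It follows that the conjectured conditions are necessary, but that they are sufficient only if both summands have dimension one (Theorem~\ref{thm:conjecture}). A counterexample with nine points in $\RR^3$ also shows that no combinatorial condition can take the place of the chain condition.

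The case study of \cite{AJP} is the sum $\mathrm{DP}(2)\oplus\mathrm{DP}(4)$ of two del Pezzo polytopes, whose number of triangulations is left undetermined there. Enumeration software has advanced since (see \cite{Ram}), but we know of no published count. We find $708\,744\,387\,471$ triangulations, which form $251\,646\,395$ symmetry classes (Theorem~\ref{thm:count}).

Three ideas come from elsewhere. That visibility from the origin governs the triangulations of a free sum is the insight of \cite{AJP}. Our visibility graph is a form of the in-front relation studied by Edelsbrunner \cite{Ede}. The strings used in the proofs are modelled on the cellular strings of Billera, Kapranov and Sturmfels~\cite{BKS}.

Section~\ref{sec:toolbox} deals with a single configuration. In Section~\ref{sec:strings} we cut a subdivision of a sum with lines, and in Section~\ref{sec:inter} we assemble the results into an interleaving. Section~\ref{sec:converse} proves the converse. Regularity is the subject of Section~\ref{sec:regular}, and Section~\ref{sec:fano} contains the count.

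\section{Toolbox}\label{sec:toolbox}

\subsection{Subdivisions and the origin}
Let $P\subset\RR^d$ be finite and affinely spanning. We identify a point $p$ with $(p,1)\in\RR^{d+1}$, so that the origin becomes $z:=(0,1)$. For $\sigma\subseteq P$ let $\lin\sigma$ and $\cone\sigma$ be the linear and the nonnegative span in $\RR^{d+1}$, and let $\sigma^\circ$ be the relative interior of $\cone\sigma$. A \emph{face} of $\sigma$ is the subset of $\sigma$ where some linear form, nonnegative on $\sigma$, vanishes.

As in \cite[Section~2.3]{DRS}, a \emph{subdivision} of $P$ is a family $S$ of subsets of $P$, called \emph{cells}, which is closed under taking faces and for which the sets $\sigma^\circ$ partition $\cone P$. The empty set is a cell. A \emph{triangulation} is a subdivision with affinely independent cells. Cells of dimension $d$ are \emph{chambers}, and cells of dimension $d-1$ are \emph{walls}.

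The \emph{carrier} $[v]$ of $v\in\cone P$ is the cell with $v\in[v]^\circ$. We use three standard facts without further mention. We have $v\in\cone\sigma$ if and only if $[v]$ is a face of the cell $\sigma$. In that case $\cone\sigma$ agrees with $\cone\sigma+\lin[v]$ near $v$. Finally, $[v']\supseteq[v]$ for all $v'\in\cone P$ near~$v$.

A cell is \emph{central} if its convex hull contains $0$, and \emph{outer} otherwise. We call $S$ \emph{anchored} if $0$ is an element of every central cell. This is automatic if $0\notin\conv P$. The next lemma lets us restrict attention to anchored subdivisions.

\begin{lemma}\label{lem:anchor}
Let $0\in P$. A subdivision is anchored if and only if it uses the point~$0$. Deleting $0$ from all cells is a bijection from the anchored subdivisions in which $\{0\}$ is not a cell to the subdivisions which do not use $0$. This map and its inverse preserve refinement and regularity.
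\end{lemma}
\begin{proof}
The central cells are the cells having $[z]$ as a face. Such a cell has $0$ as an element if and only if $[z]$ does. If $[z]\ne\{0\}$, then $0$ is not a vertex of any cell. So it can be deleted from, or added to, all central cells without changing any convex hull. For a regular subdivision this amounts to raising the lifted origin, or to lowering it onto the lower hull.
\end{proof}

\subsection{The visibility graph}
Let $S$ be an anchored subdivision of $P$. A cell $\sigma$ is \emph{radial} if $z\in\lin\sigma$, and \emph{transversal} otherwise. For $x\in\RR^d$ put
\[
  \sigma(x):=\{t\mid(x,t)\in\sigma^\circ\}\,,\qquad L(x):=\{t\mid(x,t)\in\cone P\}\,.
\]
We say that $\sigma$ \emph{occurs over} $x$ if $\sigma(x)\neq\emptyset$. Then $\sigma(x)$ is an open interval if $\sigma$ is radial, and a point otherwise. It is unbounded exactly if $\sigma$ is central. These sets partition the closed interval $L(x)\subseteq[0,\infty)$. Of two cells over $x$, the one with the larger values of $t$ is \emph{in front}, since it is nearer to the origin.

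For a cell $\sigma$, a vector $v\in\sigma^\circ$ and small $\varepsilon>0$ let
\[
  \sigma^-:=[v+\varepsilon z]\,,\qquad \sigma^+:=[v-\varepsilon z]\,.
\]
If the vector in question is not in $\cone P$, we put $\sigma^-:=-\infty$ or $\sigma^+:=+\infty$, respectively. The result does not depend on $v$, and it is a radial cell unless it is infinite. If $\sigma$ is radial, then $\sigma^-=\sigma^+=\sigma$.

\begin{definition}[visibility graph]
The nodes of the \emph{visibility graph} of $S$ are the chambers. Two chambers which share a radial wall are joined by a \emph{tie}, written $\sigma\sim\sigma'$. Two chambers which share a transversal wall $\rho$ are joined by an \emph{arc}, written $\rho^-<\rho^+$.
\end{definition}

Thus an arc crosses its wall away from the origin. The chambers containing a given cell are connected through walls containing that cell. If the cell is radial, so are these walls. Hence \emph{the chambers containing a radial cell are connected by ties}.

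For radial cells we write $\sigma\preceq\tau$ if a walk along ties and forward arcs leads from a chamber containing $\sigma$ to one containing $\tau$. We write $\sigma\prec\tau$ if some such walk uses an arc. The choice of the two chambers is irrelevant, so both relations are transitive. Cycles are not excluded. By convention $-\infty\prec\sigma\prec+\infty$ for all radial $\sigma$, and $\pm\infty\preceq\pm\infty$ with equal signs.

\begin{lemma}\label{lem:front}
If $\sigma\neq\tau$ are radial and $\sigma$ is in front of $\tau$ over some $x$, then $\sigma\prec\tau$.
\end{lemma}
\begin{proof}
Take $v\in\sigma^\circ$ and $w\in\tau^\circ$ over $x$. Translate the segment from $v$ to $w$ by a small generic vector in the interior of $\cone P$. The new segment meets only chambers and transversal walls. It gives a walk along arcs from a chamber containing $\sigma$ to one containing $\tau$. Suppose the walk consists of a single chamber $\gamma$. Then $w\in\cone\gamma\cap\lin\sigma=\cone\sigma$, so $\tau\subseteq\sigma$. By symmetry $\sigma=\tau$, a contradiction.
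\end{proof}

\begin{lemma}\label{lem:face}
Let $\rho$ be the face of a cell $\sigma$ cut out by a linear form $\varphi$ which is nonnegative on $\sigma$.
\begin{enumerate}
\item We have $\rho^-\preceq\sigma^-$ and $\sigma^+\preceq\rho^+$.
\item Let $\sigma$ be radial and $\rho$ transversal. If $\varphi(z)\le0$ then $\rho^-\prec\sigma$, and if $\varphi(z)\ge0$ then $\sigma\prec\rho^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat $\rho^+$; for $\rho^-$ replace $z$ by $-z$. We may assume $\rho^+\neq+\infty$. Choose $v\in\rho^\circ$ and $\varepsilon>0$ with $[v-\varepsilon z]=\rho^+$, and then a very small $w\in\sigma^\circ$. The cell $\gamma:=[v+w-\varepsilon z]$ contains $\rho^+$, so it is radial and $\gamma\preceq\rho^+$. As $v+w\in\sigma^\circ$, the cell $\sigma^+$ is equal to $\gamma$ or in front of it. Now (1) follows from Lemma~\ref{lem:front}.

In (2) we have $\varphi(v-\varepsilon z)\le0$. If $v-\varepsilon z$ were in $\cone\sigma$, it would lie in $\cone\rho$, and $\rho$ would be radial. So it is not, and $\gamma\ne\sigma$ for small $w$. Hence $\sigma\prec\gamma$.
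\end{proof}

\section{Strings in subdivisions of free sums}\label{sec:strings}
\noindent
From now on $P=P_1\oplus\dots\oplus P_k$, and we assume one of the following:
\begin{itemize}
\item[(A)] $0\in P_i$ for all $i$;
\item[(B)] $0\notin\conv P_i$ for all $i$, and hence $0\notin\conv P$.
\end{itemize}
This loses nothing. If (B) fails, then $0\in\conv P$, and we add $0$ to every summand. This either leaves $P$ unchanged or adds just the point $0$. In the second case the subdivisions of the original sum are those which do not use $0$, and Lemma~\ref{lem:anchor} describes them. Note that in case (A) the origin may be a boundary point or a vertex of any summand.

\subsection{The subdivisions of the summands}
For $C\subseteq P$ and $\emptyset\ne I\subseteq\{1,\dots,k\}$ put $C_i:=C\cap P_i$ and $C_I:=\bigcup_{i\in I}C_i$. Let $V_I:=\lin P_I$. For $i\ne j$ we have $V_i\cap V_j=\RR z$.

\begin{lemma}\label{lem:slice}
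Let $S$ be an anchored subdivision of $P$. Then $\cone C\cap V_I=\cone C_I$ for all $C\in S$, and $S_I:=\{C_I\mid C\in S\}$ is an anchored subdivision of $P_I$.
\end{lemma}
\begin{proof}
Write $v\in\cone C\cap V_I$ as $\sum v_j$ with $v_j\in\cone C_j$. For $j\notin I$ the vector $v_j$ is a nonnegative multiple of $z$. If it is nonzero, then $C$ is central, and so $0\in C_I$. This proves the identity.

Hence the cones over the sets $C_I$ cover $\cone P_I$. The faces of $\cone C\cap V_I$ are the intersections of the faces of $\cone C$ with $V_I$, so $S_I$ is closed under taking faces. If $v\in C_I^\circ$, then $\cone[v]\cap V_I$ is a face of $\cone C_I$ containing $v$. Thus $C_I=[v]_I$, and distinct members of $S_I$ have disjoint relative interiors. Clearly $S_I$ is anchored.
\end{proof}

\subsection{Strings and rankings}
Fix anchored subdivisions $S_i$ of the summands. We consider points $x=(x_1,\dots,x_k)$ for which the interval $L_i(x_i)$ of each summand is nonempty. Relative interiors commute with Minkowski sums. So for $\sigma_i\subseteq P_i$ we have
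\begin{equation}\label{eq:sum}
  (\sigma_1\cup\dots\cup\sigma_k)(x)=\sum_i\sigma_i(x_i)\,,\qquad L(x)=\sum_iL_i(x_i)\,.
\end{equation}

A \emph{box} over $x$ is a tuple of cells $\sigma_i\in S_i$ occurring over $x_i$. We identify it with $\prod\sigma_i(x_i)\subset\RR^k$. A \emph{string} over $x$ is a sequence of boxes $p_0,b_1,p_1,b_2,\dots$ with the following properties.
\begin{itemize}
\item Each $p_m$ is a point, and $p_0$ is the lowest corner of $\prod L_i(x_i)$.
\item Each $b_m$ has positive dimension. Its lowest corner is $p_{m-1}$ and, unless $b_m$ is the last term, its highest corner is $p_m$.
\item In case (A) the last term is the box which is unbounded in all coordinates. In case (B) it is the highest corner of $\prod L_i(x_i)$.
\end{itemize}
Adding up the coordinates maps the boxes of a string onto a partition of $L(x)$.

A \emph{ranking} over $x$ is a total preorder $\lesssim$ on the disjoint union of the sets of radial cells of $S_i$ over $x_i$, subject to two rules. Within one summand, a cell in front of another is strictly smaller. In case (A), the $k$ central cells are equivalent. We write $<$ and $\sim$ for the two parts of $\lesssim$, and we adjoin $-\infty$ and $+\infty$ as least and greatest elements. A tuple $(\sigma_1,\dots,\sigma_k)$ is \emph{compatible} if for all ordered pairs $i\ne j$
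\begin{equation}\label{eq:compatible}
  \sigma_i\sim\sigma_j\ \text{ if both cells are radial,}\qquad
  \sigma_i^-<\sigma_j^+\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:string}
The compatible boxes of a ranking form a string. This is a bijection between the rankings and the strings over $x$.
\end{lemma}
\begin{proof}
Represent the ranking by a real function $r$, with $r(\pm\infty)=\pm\infty$. Attach to a radial cell $\sigma$ the set $\{r(\sigma)\}$, and to a transversal cell the open interval $(r(\sigma^-),r(\sigma^+))$. For each $i$ these sets partition one and the same interval. It is $[r_0,\infty)$ in case (A), where $r_0$ is the value of the central cells, and it is $\RR$ in case (B). Condition~\eqref{eq:compatible} says that the $k$ attached sets meet pairwise, and for intervals this means that they have a common point. As that point decreases from $+\infty$, the corresponding box runs through a string. Its boxes $b_1,b_2,\dots$ belong to the classes of the ranking in decreasing order.

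Conversely, along any string each coordinate runs through its cells in order. So every radial cell appears in exactly one $b_m$. Ranking the cells by decreasing $m$ gives the inverse map.
\end{proof}

Now let $S$ be an anchored subdivision of $P$, with $S_i$ as in Lemma~\ref{lem:slice}. \emph{The boxes $(C_1,\dots,C_k)$ of the cells $C\in S$ over $x$ form a string.} Indeed, by \eqref{eq:sum} their sums partition $L(x)$. If $F(x)$ is an endpoint of the interval $C(x)$, then $F$ is a face of $C$. So the box of $F$ lies in the closure of the box of $C$, and it must be the lowest or the highest corner. In case (A) the last cell contains $0$, so its box is unbounded in all coordinates. We denote the ranking of this string by $\lesssim_x$.

\subsection{The rankings agree}
The following is the key step.

\begin{proposition}\label{prop:agree}
Let $\sigma\in S_i$ and $\tau\in S_j$ be radial, with $i\ne j$. Their comparison under $\lesssim_x$ is the same for all $x$ over which both occur. It does not change if $\sigma$ and $\tau$ are replaced by cells containing them.
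\end{proposition}
\begin{proof}
Project the string of $S$ over $x$ to the coordinates $i,j$ and remove repetitions. The result is a string made of cells of $S_{\{i,j\}}$, so it is the string of $S_{\{i,j\}}$ over $(x_i,x_j)$. Thus we may assume $k=2$. Put
\[
  \Gamma\ :=\ \bigcup_{C\in S}\cone C_1\times\cone C_2\ \subseteq\ V_1\times V_2\enspace.
\]
Let $(v,w)\in\cone C_1\times\cone C_2$. Then $F:=[v+w]$ is a face of $C$, so $v,w\in\cone F$. By Lemma~\ref{lem:slice} we get $(v,w)\in\cone F_1\times\cone F_2$. Hence the part of $\Gamma$ over $x$ is the union of the closed boxes of the string over $x$.

Let $R$ be the set of pairs $(v,w)\in\cone P_1\times\cone P_2$ whose carriers in $S_1$ and $S_2$ are radial. For such a pair write $v=(x_1,t_1)$ and $w=(x_2,t_2)$. We claim that
\begin{equation}\label{eq:side}
  [v]\lesssim_x[w]\iff (v,w)\in\Gamma+\RR_{\ge0}\,(z,-z)\enspace,
\end{equation}
and symmetrically for $\gtrsim_x$. If $[v]\sim_x[w]$, then $([v],[w])$ is a box of the string, and $(v,w)\in\Gamma$. Suppose $[v]<_x[w]$, and let $b_m$ be the box in which $[w]$ appears. The first coordinate of $p_m$ is less than $t_1$, and the second is greater than $t_2$. Every point of a closed box of the string is comparable to $p_m$ in the product order. So no point $(t_1+s,t_2-s)$ with $s\geq0$ lies in such a box. Since $t_1+t_2\in L(x)$, some point with $s<0$ does. The case $[v]>_x[w]$ is symmetric, and the claim follows.

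The right hand side of \eqref{eq:side} describes a finite union of polyhedra, which is closed. So the two parts of $R$ where the comparison is strict are open in $R$.

The remaining part is open, too. Suppose $[v]\sim_x[w]$, so that $C:=[v+w]$ has $C_1=[v]$ and $C_2=[w]$. Let $(v',w')\in R$ be near $(v,w)$. Then $D:=[v'+w']$ contains $C$. Write $v'+w'=v''+w''$ with $v''\in\cone D_1$ and $w''\in\cone D_2$. We have $v'-v''\in V_1\cap V_2=\RR z\subseteq\lin[v]$. Hence $v'$ lies in $\cone D_1+\lin[v]$, which agrees with $\cone D_1$ near $v$. Thus $v'\in\cone D_1$, and likewise $w'\in\cone D_2$. So $(v',w')\in\Gamma$, and the carriers of $v'$ and $w'$ are equivalent by \eqref{eq:side}.

We have shown that the comparison is locally constant on $R$. Both assertions follow, because $\sigma^\circ\times\tau^\circ$ is connected and lies in the closure of the corresponding product for any cells containing $\sigma$ and $\tau$.
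\end{proof}

\section{Interleavings and sum-subdivisions}\label{sec:inter}

\begin{definition}[interleaving]
Let $S_1,\dots,S_k$ be anchored subdivisions of the summands. An \emph{interleaving} $\lesssim$ selects one of $\sigma<\tau$, $\sigma\sim\tau$ and $\sigma>\tau$ for any two chambers from different summands. Adjacent chambers in the same summand are compared by the visibility graph. Two conditions are required.
\begin{itemize}
\item[(I1)] A central chamber is tied with the central chambers, and is smaller than the outer chambers, of all other summands.
\item[(I2)] There is no triangle $\sigma\lesssim\sigma'\lesssim\sigma''<\sigma$ involving more than one summand.
\end{itemize}
\end{definition}

A radial wall of a central chamber is central, and the arc across a transversal wall of a central chamber leaves that chamber. So, given (I1), no triangle as in (I2) can contain a central chamber. Therefore \emph{an interleaving is the same as a comparison of the outer chambers which satisfies} (I2).

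By (I2), two chambers joined by a tie of a visibility graph compare in the same way with each chamber of another summand. So we may compare radial cells of different summands by comparing any chambers containing them. We adjoin $\pm\infty$ as before. Let $\sigma,\sigma'$ belong to one summand and $\tau,\tau'$ to another. Applying (I2) along walks gives
\begin{equation}\label{eq:trans}
  \sigma'\preceq\sigma\lesssim\tau\preceq\tau'\ \Longrightarrow\ \sigma'\lesssim\tau'\,,
\end{equation}
and the conclusion is strict if one of the three hypotheses is strict.

\begin{definition}[sum-subdivision]
The \emph{sum-subdivision} $\Sigma(S_1,\dots,S_k,\lesssim)$ is the family of all sets $\sigma_1\cup\dots\cup\sigma_k$ such that the cells $\sigma_i\in S_i$ satisfy~\eqref{eq:compatible}.
\end{definition}

\begin{theorem}\label{thm:forward}
Every anchored subdivision $S$ of $P$ is a sum-subdivision.
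\end{theorem}
\begin{proof}
Take the $S_i$ from Lemma~\ref{lem:slice}, and compare chambers by Proposition~\ref{prop:agree}. The central cells form the least class of each ranking, which gives (I1).

Three chambers from three different summands occur over a common $x$. So do the two ends of an arc and a chamber of another summand. Since $\lesssim_x$ is a preorder, such triples satisfy (I2). The two ends of a tie compare with any chamber of another summand as their common wall does, again by Proposition~\ref{prop:agree}. Thus we have an interleaving.

By the same proposition its extension to radial cells agrees with every $\lesssim_x$. Every tuple of cells is a box over some $x$. So Lemma~\ref{lem:string} shows that the compatible tuples are exactly the tuples $(C_1,\dots,C_k)$ with $C\in S$.
\end{proof}

\section{Every interleaving subdivides the free sum}\label{sec:converse}
\noindent
Fix anchored subdivisions $S_i$ and an interleaving, and let $\Sigma$ be their sum-subdivision.

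\subsection{The cells partition the cone}
\begin{proposition}\label{prop:partition}
As $(\sigma_1,\dots,\sigma_k)$ runs over the compatible tuples, the sets $C^\circ$ with $C=\bigcup\sigma_i$ partition $\cone P$. Moreover $C_i=\sigma_i$.
\end{proposition}
\begin{proof}
Fix $x$. Compare the radial cells over $x$ by their position within a summand, and by the interleaving otherwise. There is no cyclic triangle. For cells from three summands this is (I2). For cells from two summands it follows from Lemma~\ref{lem:front} and \eqref{eq:trans}. So the relation is a total preorder, and by (I1) it is a ranking. By Lemma~\ref{lem:string} and \eqref{eq:sum}, the nonempty sets $C(x)$ partition $L(x)$.

Central cells appear only in the last box of a string, and then all its cells are central. So $0$ belongs to all or to none of the $\sigma_i$, whence $C_i=\sigma_i$.
\end{proof}

\subsection{Faces of cells are cells}
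\begin{proposition}\label{prop:faces}
The family $\Sigma$ is closed under taking faces.
\end{proposition}
\begin{proof}
Let $(\sigma_i)$ be compatible, let $\varphi$ be nonnegative on $\bigcup\sigma_i$, and let $\rho_i$ be the face of $\sigma_i$ cut out by $\varphi$. Fix $i\ne j$. If $\rho_i$ and $\rho_j$ are radial, then so are $\sigma_i$ and $\sigma_j$, and $\sigma_i\sim\sigma_j$ gives $\rho_i\sim\rho_j$.

Otherwise we must show $\rho_i^-<\rho_j^+$. Lemma~\ref{lem:face}(1) and \eqref{eq:compatible} give
\[
  \rho_i^-\ \preceq\ \sigma_i^-\ \lesssim\ \sigma_j^+\ \preceq\ \rho_j^+\enspace.
\]
By \eqref{eq:trans} it suffices to find one strict step. The middle step is strict unless $\sigma_i$ and $\sigma_j$ are both radial, so assume they are. We use Lemma~\ref{lem:face}(2). If $\rho_i$ and $\rho_j$ are both transversal, then the first step is strict for $\varphi(z)\le0$ and the last is strict for $\varphi(z)\ge0$. If one of them is radial, then $\varphi(z)=0$, and the step involving the other is strict.
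\end{proof}

\begin{theorem}\label{thm:main}
The map $(S_1,\dots,S_k,\lesssim)\mapsto\Sigma(S_1,\dots,S_k,\lesssim)$ is a bijection from the tuples of anchored subdivisions of the summands with an interleaving to the anchored subdivisions of $P_1\oplus\dots\oplus P_k$.

The chambers of $\Sigma$ are the sets $\bigcup_{i\in I}\sigma_i\cup\bigcup_{j\notin I}\rho_j$. Here $I\neq\emptyset$, the $\sigma_i\in S_i$ are mutually tied chambers, and the $\rho_j\in S_j$ are transversal walls with $\rho_j^-<\sigma_i<\rho_j^+$ for $i\in I$.
\end{theorem}
\begin{proof}
By the two propositions $\Sigma$ is a subdivision. It is anchored, because $z\in\cone C$ forces $z\in\cone C_i$ for some $i$. Every cell of $S_i$ appears in some string, so $S_i=\{C_i\mid C\in\Sigma\}$. The strings determine the interleaving by Lemma~\ref{lem:string}. Hence the map is injective. It is surjective by Theorem~\ref{thm:forward}.

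If exactly $r$ of the cells $C_i$ are radial, then
\begin{equation}\label{eq:dim}
  \dim\lin C\ =\ \sum_i\dim\lin C_i-\max(r-1,0)\enspace.
\end{equation}
So $C$ is a chamber if and only if $r\ge1$, the radial $C_i$ are chambers, and the others are walls. Condition \eqref{eq:compatible} for two of these walls follows from the stated conditions, by transitivity of a ranking.
\end{proof}

\begin{example}
Let $P_i=\{1,2\}\subset\RR$ for all $i$. Then $P$ is combinatorially a prism over a simplex, and each summand has a single chamber. The interleavings are the ordered partitions of $\{1,\dots,k\}$. This recovers the known description of the subdivisions of a prism \cite[Section~6.2]{DRS}. It also shows that triangles across three summands cannot be left out of (I2).
\end{example}

\subsection{Refinement}
\begin{proposition}
The subdivision $S=\Sigma(S_1,\dots,S_k,\lesssim)$ refines $S'=\Sigma(S'_1,\dots,S'_k,\lesssim')$ if and only if each $S_i$ refines $S_i'$ and $\sigma\lesssim\tau$ implies $\sigma'\lesssim'\tau'$. Here $\sigma,\tau$ are chambers of different summands, and $\sigma',\tau'$ are the coarser chambers containing them.
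\end{proposition}
\begin{proof}
If $S$ refines $S'$, then $S_I$ refines $S'_I$ for all $I$. So for each pair of summands the set $\Gamma$ of $S$ is contained in that of $S'$, and \eqref{eq:side} gives the implication.

Conversely, let $C$ be a chamber of $S$, where $C_1$, say, is a chamber. Choose a generic $x$ over which $C$ occurs. Let $D\in S'$ be the cell over $x$ with $D_1=C_1'$. For $j\ne1$ we have $C_j^-\lesssim C_1\lesssim C_j^+$. Hence $(C_j^-)'\lesssim'D_1\lesssim'(C_j^+)'$, where $(\pm\infty)'=\pm\infty$. By the proof of Lemma~\ref{lem:string}, the cell $D_j$ is one of $(C_j^\pm)'$ or the wall between them. In each case $\cone D_j$ meets $C_j^\circ$. As $S_j$ refines $S_j'$, this gives $C_j\subseteq D_j$. Thus $C\subseteq D$.
\end{proof}

\subsection{Triangulations}
The bijection of Lemma~\ref{lem:anchor} does not affect outer cells. So we may speak of interleavings of subdivisions which do not use $0$. An interleaving is \emph{strict} if no two outer chambers of different summands are tied. For a triangulation $\Delta$ let $\Pi(\Delta)$ be the set of its outer chambers, preordered by $\preceq$.

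\begin{corollary}\label{cor:triang}
The triangulations of $P$ correspond bijectively to the tuples of triangulations $\Delta_i$ of $P_i$ with a strict interleaving, where in case \textup{(A)} at most one $\Delta_i$ may omit the point $0$. In case \textup{(A)} the triangulation of $P$ uses $0$ if and only if all $\Delta_i$ do. For $k=2$ the strict interleavings correspond to the order ideals of $\Pi(\Delta_1)\times\Pi(\Delta_2)^{\mathrm{op}}$.
\end{corollary}
\begin{proof}
Let $S$ be the anchored form of a subdivision $\Delta$ of $P$. Put $\nu(C):=|C|-\dim\lin C$. By \eqref{eq:dim}, an outer cell has $\nu(C)=\sum\nu(C_i)+\max(r-1,0)$. Every cell of a summand, and every tied pair from two summands, appears in a box of some string. So the outer cells of $S$ are all independent if and only if those of the $S_i$ are and the interleaving is strict.

A central cell has $\nu(C)=\sum\nu(C_i)$, and every tuple of central cells is compatible. If $\Delta=S$, we need $\nu=0$ on all central cells, and so on those of each $S_i$. If $\Delta\ne S$, we need $\nu=1$ on all central cells of $S$. In this case $\{0\}$ is not a cell of some $S_i$, so $\nu\ge1$ on all central cells of that $S_i$. The requirement then is $\nu=1$ on these, and $\nu=0$ on the central cells of all other summands. This proves the first two claims.

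For $k=2$, condition (I2) says that the pairs of outer chambers $(\sigma,\tau)$ with $\sigma<\tau$ form an order ideal.
\end{proof}

\begin{remark}\label{rem:webs}
Let $k=2$, let $0$ be an interior point of both summands, and suppose that $\Delta_2$ uses $0$. The webs of stars attached to a triangulation in \cite[Theorem~4.9]{AJP} are bounded by links of chambers of the summands. These links can be read off from Theorem~\ref{thm:main}. The ball $\alpha(\sigma)$ consists of the chambers $\tau\lesssim\sigma$ of $\Delta_2$, and $\beta(\tau)$ consists of the chambers $\sigma<\tau$ of $\Delta_1$.
\end{remark}

\section{Regularity}\label{sec:regular}

\subsection{The secondary cones}
A height function $\omega$ \emph{induces} the subdivision whose cells are the sets $\{p\mid\ell(p)=\omega(p)\}$, where $\ell$ is a linear form with $\ell\le\omega$ on the configuration. Such subdivisions are \emph{regular}. If the cell $\sigma$ of $\ell$ is radial, then its \emph{depth} $\delta_\omega(\sigma):=-\ell(z)$ depends only on $\omega|_\sigma$, and it does so linearly. Cells containing $\sigma$ have the same depth. If the cell $\rho$ of $\ell$ is transversal, then
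\begin{equation}\label{eq:depth}
  \delta_\omega(\rho^-)\ <\ -\ell(z)\ <\ \delta_\omega(\rho^+)\enspace,
\end{equation}
where $\delta_\omega(\pm\infty)=\pm\infty$. Indeed, a form defining $\rho^\mp$ agrees with $\ell$ at $v\in\rho^\circ$ and exceeds $\ell$ at $v\pm\varepsilon z$.

\begin{theorem}\label{thm:regular}
A height function $\omega$ on $P$ induces $\Sigma(S_1,\dots,S_k,\lesssim)$ if and only if its restriction to each $P_i$ induces $S_i$ and
\[
  \sigma\lesssim\tau\iff\delta_\omega(\sigma)\le\delta_\omega(\tau)
\]
for all chambers $\sigma,\tau$ of different summands.
\end{theorem}
\begin{proof}
Suppose the restrictions induce the $S_i$. Depth is constant along ties, and it increases along arcs by \eqref{eq:depth}. In case (A) it equals $-\omega(0)$ on central chambers and is larger on outer ones. So comparing depths defines an interleaving $\lesssim_\omega$. If $\ell\le\omega$ has the cell $C$, then $\ell|_{V_i}$ has the cell $C_i$. All these restrictions have the same value at $z$, so $(C_i)$ is compatible by \eqref{eq:depth}. Hence the subdivision induced by $\omega$ is contained in $\Sigma(S_1,\dots,S_k,\lesssim_\omega)$, and therefore equal to it.

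Conversely, if $\omega$ induces $\Sigma(S_1,\dots,S_k,\lesssim)$, then restricting the forms $\ell$ shows that it induces each $S_i$. By the first part and Theorem~\ref{thm:main}, the interleavings $\lesssim$ and $\lesssim_\omega$ coincide.
\end{proof}

\subsection{The regularity conjecture}
Our counterexample is built on the ``mother of all examples'' of \cite{DRS}, with the origin at an inner vertex.

\begin{example}\label{ex:counter}
Let $P_1\subset\RR^2$ consist of $0$ and
\[
  p_1=(1,0),\quad p_2=(0,1),\quad q_0=(-1,-1),\quad q_1=(3,-1),\quad q_2=(-1,3).
\]
Subdivide the triangle $q_0q_1q_2$ stellarly at $p_1$, then at $p_2$, and then at $0$. This gives a regular triangulation $\Delta_1$ with outer chambers
\[
  \sigma_1=q_0q_1p_1,\quad\sigma_2=q_0q_2p_2,\quad\sigma_3=p_1p_2q_2,\quad\sigma_4=p_1q_1q_2 .
\]
Among them there are no ties, and the arcs are $\sigma_1<\sigma_4$ and $\sigma_2<\sigma_3<\sigma_4$. Let $\Delta_2$ be the triangulation of $P_2=\{-1,0,1,2\}$ using all points. Its only outer chamber is $\tau=\{1,2\}$. The strict interleaving $\sigma_1<\tau<\sigma_2,\sigma_3,\sigma_4$ defines a triangulation $\Delta$ of nine points in $\RR^3$. By Remark~\ref{rem:webs}, each of its webs takes just two values, and these are nested.

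Let $\omega$ induce $\Delta_1$. The affine relations $0=p_i+\frac14q_0-\frac14q_i$, for $i=1,2$, give
\[
  4\big(\delta_\omega(\sigma_1)-\delta_\omega(\sigma_2)\big)
  =\big(4\omega(p_2)+\omega(q_1)\big)-\big(4\omega(p_1)+\omega(q_2)\big)\enspace.
\]
This is positive, since $4p_2+q_1=4p_1+q_2$ and $p_1q_2$ is an edge of $\Delta_1$. But $\sigma_1<\tau<\sigma_2$. By Theorem~\ref{thm:regular}, the triangulation $\Delta$ is not regular.
\end{example}

\begin{theorem}\label{thm:conjecture}
Let $P_1\subset\RR^d$ and $P_2\subset\RR^e$ have $0$ as an interior point. For a triangulation of $P_1\oplus P_2$ consider the following condition: $\Delta_1$ and $\Delta_2$ are regular, and the images of $\alpha$ and $\beta$ are totally ordered by inclusion.
\begin{enumerate}
\item The condition is necessary for regularity.
\item It is sufficient if $d=e=1$.
\item For every other pair $(d,e)$ there is a non-regular triangulation which satisfies it.
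\end{enumerate}
\end{theorem}
\begin{proof}
(1) The $\Delta_i$ are regular by Theorem~\ref{thm:regular} and Lemma~\ref{lem:anchor}. The values of $\alpha$ and of $\beta$ are sublevel sets of the depth, so they are nested.

(2) Consider the directed graph on the outer chambers formed by the arcs and the interleaving. The ball $\alpha(\sigma)$ grows weakly along the arcs of $\Delta_1$. If $\sigma<\tau\preceq\tau'<\sigma'$ with $\tau,\tau'\in\Delta_2$, then $\tau$ lies in $\alpha(\sigma')$ but not in $\alpha(\sigma)$. The chain condition then gives $\alpha(\sigma)\subsetneq\alpha(\sigma')$. So a directed cycle would lie within one summand, which is impossible on a line.

Hence there are positive numbers $\delta$ on the outer chambers which increase along all edges of the graph. In each summand start with the function $|t|$ on the central chambers if $0$ is used, and with the zero function otherwise. Extend it outwards continuously, using on each outer chamber $\sigma$ the affine function with value $-\delta(\sigma)$ at $0$. Since $\delta$ increases outwards, the result is strictly convex at every breakpoint. Give large heights to the unused points other than $0$. Now Theorem~\ref{thm:regular} and Lemma~\ref{lem:anchor} apply.

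(3) By symmetry let $d\ge2$. Add to Example~\ref{ex:counter} another $d+e-3$ summands $\{-1,0,1\}$, each triangulated using $0$. They have no outer chambers, so the same interleaving defines a triangulation. It is not regular, for the same reason as before. Group $d-2$ of the new summands with $P_1$ and the rest with $P_2$. The triangulations of the two groups are regular by Theorem~\ref{thm:regular}, as each group admits only one interleaving. The nonempty values of the new webs are iterated suspensions of the old ones, so they are still nested.
\end{proof}

\begin{remark}
No condition on the webs and the oriented matroid of the sum can repair the conjecture. In Example~\ref{ex:counter}, translate the five nonzero points of $P_1$ by $(-\eta,0)$ for a small $\eta>0$. The oriented matroid of $P_1$ is unchanged, since no three points are collinear. So is that of the sum, because each of its maximal minors either vanishes identically or factors, up to sign, into a minor of $P_1$ and one of $P_2$.

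Now put $\omega(q_i)=0$, $\omega(p_1)=-1-\eta/2$ and $\omega(p_2)=-1$, and lift the origin slightly below the triangle $q_0p_1p_2$. This induces $\Delta_1$, with $\delta_\omega(\sigma_1)=1+\eta/2$ and $\delta_\omega(\sigma_2)=1+\eta$. As in the proof of (2), the depth of $\tau$ can be placed between these two values. So the same simplicial complex $\Delta$ has become regular.
\end{remark}

\section{Application: del Pezzo polytopes}\label{sec:fano}
\noindent
Let $d$ be even and $n=d+1$. The configuration $\mathrm{DP}(d)$ consists of $0$ and $\pm v_1,\dots,\pm v_n$, where $v_1,\dots,v_d$ is the standard basis and $\sum v_i=0$. To apply Corollary~\ref{cor:triang} we need its triangulations and their preorders.

\subsection{The summands}
For $I\subseteq[n]$ and $i\notin I$ put
\[
  \sigma_I:=\{v_j\mid j\in I\}\cup\{-v_j\mid j\notin I\}\,,\qquad
  \rho_{I,i}:=\sigma_I\cap\sigma_{I\cup i}\,.
\]
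A \emph{complex} is a family $K$ of subsets of $[n]$, closed under taking subsets, with $\emptyset\in K$ and $[n]\notin K$. Let $K_0$ be the complex of all sets of size at most $d/2$.

\begin{proposition}\label{prop:dp}
The triangulations of $\mathrm{DP}(d)$ which use $0$ correspond bijectively to the complexes $K$. The chambers are
\begin{itemize}
\item the sets $\rho_{I,i}\cup\{0\}$ with $I\in K$ and $I\cup i\notin K$, and
\item the sets $\sigma_I$ with $I$ in exactly one of $K$ and $K_0$.
\end{itemize}
The preorder $\Pi$ is the disjoint union of $(K_0\setminus K,\subseteq)$ and $(K\setminus K_0,\supseteq)$.

The other triangulations correspond to the pairs $(K,i)$ where $K$ is a cone with apex $i$, and to the smallest and the largest complex. They have the same outer chambers as the triangulation of the respective complex.
\end{proposition}
\begin{proof}
Let $\pi:\RR^n\to\RR^d$ send $e_i$ to $v_i$; its kernel is $\RR\1$. Label each open orthant by its set of positive coordinates. For generic $x$ the line $\pi^{-1}(x)$ traverses a maximal chain $I_0\subset\dots\subset I_n$ of orthants, and all maximal chains arise. The set $\sigma_I(x)$ consists of the values of the $1$-norm on the part of the line in the orthant $I$, where the norm has slope $2|I|-n$. So the ray from $0$ through $x$, followed inwards from the boundary, is tiled by $\sigma_{I_{d/2}},\dots,\sigma_{I_0}$, and also by $\sigma_{I_{d/2+1}},\dots,\sigma_{I_n}$. It meets no other $\sigma_I^\circ$.

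Consider a triangulation using $0$. No cell contains a pair $\pm v_i$. So the outer chambers are of the form $\sigma_I$, and the link of $0$ consists of walls $\rho_{I,i}$. The link spans a complete fan. Sending $\pm v_i$ to $\pm e_i$, linearly on its cones, gives a continuous section $s$ of $\pi$ which avoids the open orthants. Write $y-s(\pi y)=\lambda(y)\1$. Then $\lambda$ has a constant sign on each open orthant. Let $K$ be the set of orthants where it is negative. It meets each maximal chain in a nonempty proper initial segment. So $K$ is a complex, and the link is as stated. A generic ray leaves the link through outer chambers, consecutive ones sharing a wall. It must therefore follow one of the two tilings to the boundary. This gives the stated outer chambers.

Conversely, let $K$ be a complex. A set of simplices forms a triangulation if it covers almost every point once and each facet not on the boundary is shared with a simplex on the other side \cite[Section~4.5]{DRS}. Our simplices tile every generic ray. This gives the first condition, and the second for transversal facets. A radial facet is $F\cup\{0\}$, where $F=\sigma_I\cap\sigma_{I\cup\{i,j\}}$ with $I\in K$ and $I\cup\{i,j\}\notin K$. Each of the two chains from $I$ to $I\cup\{i,j\}$ leaves $K$ once. So the facet is extended by one of $v_i,-v_j$ and by one of $-v_i,v_j$. These points lie on opposite sides, because $v_i+v_j$ lies in the hyperplane through $F$ and $0$.

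Two outer chambers are adjacent if and only if their labels differ in one element. The arc points towards the middle levels, and this determines $\Pi$.

If $0$ is not used, its carrier $\zeta$ is $\{\pm v_i\}$, $\sigma_\emptyset$ or $\sigma_{[n]}$. Stellar subdivision at $0$ identifies the triangulations with carrier $\zeta$ with those in which the link of $0$ has $\partial\zeta$ as a join factor. For $\zeta=\{\pm v_i\}$ this means that no $\rho_{I,i}$ is in the link, that is, $K$ is a cone with apex $i$. The other two carriers give the two extreme complexes.
\end{proof}

For $d=2$ every $\Pi$ is an antichain. There are $1,6,9,2$ triangulations which use $0$ and have $0,1,2,3$ outer chambers. They form $1,1,2,1$ orbits under the dihedral group. Among the others, $12$ have two outer chambers and $2$ have three, forming two orbits and one orbit. In all cases the stabilizer induces the full symmetric group on the outer chambers.

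\subsection{The count}
\begin{theorem}\label{thm:count}
The configuration $\mathrm{DP}(2)\oplus\mathrm{DP}(4)$ has $708\,744\,387\,471$ triangulations. They form $251\,646\,395$ orbits under its $2880$ linear symmetries.
\end{theorem}
\begin{proof}
For a triangulation of $\mathrm{DP}(4)$ let $J$ be the number of order ideals of $\Pi$. Let $M_r$ and $N_r$ be the sums of $J^r$ over the triangulations which use and omit $0$, respectively. A strict interleaving assigns an arbitrary ideal to each outer chamber of the hexagon. So by Corollary~\ref{cor:triang} the total is
\begin{equation}\label{eq:total}
  (M_0+6M_1+21M_2+4M_3)+(N_0+6N_1+9N_2+2N_3)\enspace.
\end{equation}

A \emph{marked graph} is a graph $G$ on $[5]$ with a set $U$ of vertices, each adjacent to all other vertices. The sets in $K_0\setminus K$ form a marked graph $(G,U)$. The complements of the sets in $K\setminus K_0$ form a second one, $(H,W)$. Such a pair comes from a complex if and only if every edge of $G$ meets every edge of $H$. Counting complements of ideals gives $J=j(G,U)\,j(H,W)$, where
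\begin{equation}\label{eq:j}
  j(G,U)\ =\ \sum_{X\subseteq U}2^{e(G-X)}\ =\ a_{|U|}\,2^{e(G-U)}\enspace.
\end{equation}
Here $e(\cdot)$ counts edges, and $(a_0,\dots,a_5)=(1,17,145,621,1337,1450)$.

We split $M_r$ by the number $m$ of edges of the smaller graph, and put $t=2^r$. For $m=0$ the other marked graph is arbitrary. This contributes
\[
  2\sum_{u=0}^5\tbinom5u\,a_u^r\,(1+t)^{\binom{5-u}2}-1\enspace.
\]
A single edge is met by seven edges, and only its two ends can be marked. So $m=1$ contributes
\[
  20t\big((1+t)^7+2\cdot17^r(1+t)^3+145^r-1\big)-70t^2\enspace.
\]
Each of the $15$ pairs of disjoint edges confines the other graph to a $4$-cycle. Each of the $30$ paths with two edges confines it to a full star plus one edge. So $m=2$ contributes
\[
  30t^2\big((1+t)^4-1-4t\big)+60t^2\big((1+t)^5-1-5t+17^r(1+t)\big)-390t^4\enspace.
\]
In these three expressions the last term corrects for the pairs counted twice. For $m\ge3$, either both graphs lie in the same star, or they are the same triangle ($10$ cases), or they are paths $abcd$ and $acbd$ ($60$ cases). This contributes $5(4t^3+t^4+17^r)^2+70t^6$.

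Next let $K$ be a cone over a complex $K'$ on four elements. Suppose $K'$ lacks $u$ vertices and has $w$ triangles, and that $f$ pairs of its vertices lie in no triangle. Each of these pairs may be an edge or not, and all $2^f$ choices have $J=a_ua_w2^f$. For $w=0$ and $u=0,\dots,4$ there are $\binom4u$ cases, with $f=6,3,1,0,0$. The same holds with $u$ and $w$ exchanged. Otherwise $u=w=1$ and $f=0$, in four cases. Hence
\begin{multline*}
  N_r=2\cdot1450^r+5\big(64\cdot64^r+64\cdot136^r+24\cdot290^r\\
  +8\cdot621^r+2\cdot1337^r+4\cdot289^r\big)\enspace.
\end{multline*}
The values are as follows, and \eqref{eq:total} gives the first claim.
\[
\begin{array}{crrrr}
\toprule
 r&0&1&2&3\\
\midrule
 M_r&7\,579&599\,462&199\,659\,354&154\,072\,327\,826\\
 N_r&832&145\,690&56\,498\,190&43\,874\,633\,350\\
\bottomrule
\end{array}
\]

The symmetry group is the product of the dihedral group of order $12$ and $\mathfrak S_5\times\{\pm1\}$; see \cite[Section~6]{AJP}. Dividing by the first factor turns tuples of ideals into multisets. We apply Burnside's lemma to the second factor. Let $\gamma$ fix a triangulation of $\mathrm{DP}(4)$, and let $J_s$ be the number of ideals fixed by $\gamma^s$. Then $\gamma$ fixes $h_2=(J_1^2+J_2)/2$ multisets of size two and $h_3=(J_1^3+3J_1J_2+2J_3)/6$ of size three. So this triangulation contributes
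\begin{equation}\label{eq:burnside}
  1+J_1+4h_2+2h_3\ \text{ if it uses $0$,}\qquad 1+J_1+2h_2+h_3\ \text{ otherwise.}
\end{equation}

Suppose $g\in\mathfrak S_5$ preserves $(G,U)$. Define $j_g(G,U)$ by the sum in \eqref{eq:j}, taken over the $g$-invariant sets $X$, with $e$ counting $g$-orbits of edges. The element $\gamma=g$ fixes $K$ if it preserves both marked graphs, and then $J_s=j_{g^s}(G,U)\,j_{g^s}(H,W)$. The element $\gamma=-g$ fixes $K$ if $g$ exchanges the two marked graphs, and then $J_s=j_{g^{2s}}(G,U)$. For a pair $(K,i)$ we also need $g(i)=i$. Running through the cases above for invariant graphs gives Table~\ref{tab:burnside}. For instance, a $5$-cycle preserves five marked graphs, with $j_g=1,2,2,4,5$, and one of $G,H$ must be empty. This yields the entry $8+2(23+23+85+136)=542$. Weighted by the class sizes, the entries add up to $60\,395\,134\,800=240\cdot251\,646\,395$.
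\end{proof}

\begin{table}[htb]
\centering
\caption{The sums of \eqref{eq:burnside} over the triangulations of $\mathrm{DP}(4)$ fixed by $\gamma$}\label{tab:burnside}
\begin{tabular}{lrrrrr}
\toprule
&&\multicolumn{2}{c}{$\gamma=g$}&\multicolumn{2}{c}{$\gamma=-g$}\\
type of $g$&class size&using $0$&omitting $0$&using $0$&omitting $0$\\
\midrule
$1^5$&1&51\,958\,626\,277&7\,397\,526\,952&104\,863&96\,780\\
$2\,1^3$&10&78\,870\,873&13\,889\,254&74\,459&34\,806\\
$2^2\,1$&15&6\,118\,081&803\,164&21\,731&0\\
$3\,1^2$&20&205\,006&40\,000&1\,042&366\\
$3\,2$&20&13\,074&1\,702&74&0\\
$4\,1$&30&18\,343&4\,408&565&0\\
$5$&24&542&142&8&0\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
These sums were evaluated without running any software, so we compare with the machine counts in \cite[Table~2]{AJP}. For the three smaller free sums listed there, the same method gives $204$, $13$ and $250\,594$ symmetry classes of triangulations, in exact agreement. That table also counts ``homomorphisms''. We read these as orbits under the symmetries of the second summand, summed over one triangulation of the hexagon from each class. This reproduces the entries $1\,157$, $16$ and $1\,581\,647$. For $\mathrm{DP}(2)\oplus\mathrm{DP}(4)$ it gives $1\,677\,949\,076$, which is one more than the printed value. We cannot account for this difference.
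\end{remark}

\section{For further research}
\noindent
Our proofs rely on the fibres $L(x)$ having dimension one, that is, on the summands being glued at a single point. If they are glued along a larger affine subspace, then strings must be replaced by mixed subdivisions of higher dimension. We do not know a counterpart of (I2) for that situation.

A second question concerns flips. By \eqref{eq:trans}, all chambers on a directed cycle of a visibility graph compare in the same way with the other summands. Can such cycles disconnect the flip graph of a free sum whose summands have connected flip graphs?

\end{document}
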